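\documentclass[runningheads]{llncs}
\usepackage{amsmath,amsfonts}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oish}{\widetilde{O}}

\begin{document}
\title{On a simple construction of weighted additive spanners with local error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A simple construction of spanners with local error}
\institute{}
\maketitle

\begin{abstract}
A spanner has \emph{local} error $+cW(\cdot,\cdot)$ if it lengthens each distance by at most $c$ times the heaviest edge on the corresponding shortest path. We give short, self-contained proofs of the two theorems of [Ahmed et al.\ 2021] on such spanners.

Their five sparsity bounds all follow from one deterministic construction, whose main step selects some of the demanded shortest paths and adds them whole. It gives pairwise $+2W(\cdot,\cdot)$, $+4W(\cdot,\cdot)$ and $+6W(\cdot,\cdot)$ spanners on $O(n|\Pc|^{1/3})$, $O(n|\Pc|^{2/7})$ and $O(n|\Pc|^{1/4})$ edges, and an all-pairs $+4W(\cdot,\cdot)$ spanner on $O(n^{7/5}\log n)$ edges. The parameter $\eps$ is no longer needed.

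Their two lightness bounds follow by assigning masses to the vertices. This also lowers the error at lightness $O_\eps(n^{2/3})$ from $+(4+\eps)W(\cdot,\cdot)$ to $+(2+\eps)W(\cdot,\cdot)$.
\end{abstract}

\section{Introduction}

A \emph{spanner} of a graph $G$ is a subgraph whose distances are close to those of $G$~\cite{PS}. Unweighted $n$-vertex graphs have spanners with additive error $2$, $4$ and $6$ on $O(n^{3/2})$, $\Oish(n^{7/5})$ and $O(n^{4/3})$ edges respectively~\cite{ACIM,Chechik,BKMP,Knudsen}, and no constant error permits an exponent below $4/3$~\cite{AB}. Better bounds are known when only a few pairs of vertices matter~\cite{KV,Kavitha,Bodwin}.

In a weighted graph the error has to depend on the weights. One can measure it against the heaviest edge of the graph~\cite{ABSKS} or, following Elkin, Gitlitz, and Neiman~\cite{EGN1,EGN2}, against the heaviest edge of the path being approximated. Let $G=(V,E,w)$ be undirected, with $n$ vertices and positive weights. For each pair $s,t$ fix an arbitrary shortest path $\pi(s,t)$, and let $W(s,t)$ be its largest edge weight. Pairs in different components are ignored.

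\begin{definition}[Local error]
The \emph{error} of a pair $(s,t)$ in a subgraph $H$ is $\dist_H(s,t)-\dist_G(s,t)$. Given $\Pc\subseteq V\times V$, we call $H$ a \emph{pairwise $+cW(\cdot,\cdot)$ spanner} if every $(s,t)\in\Pc$ has error at most $cW(s,t)$. It is an \emph{all-pairs} spanner if $\Pc=V\times V$.
\end{definition}

\paragraph{Sparse Local Additive Spanners.}
The main theorem of Ahmed, Bodwin, Hamm, Kobourov, and Spence~\cite[Theorem~1]{ABHKS} consists of the five bounds in Table~\ref{tab}. We prove it in the following stronger form.

\begin{theorem}\label{thm:sparse}
Given $G$ and $\Pc$, one can construct in deterministic polynomial time:
\begin{enumerate}
\item a pairwise $+2W(\cdot,\cdot)$ spanner with $O(n|\Pc|^{1/3})$ edges,
\item a pairwise $+4W(\cdot,\cdot)$ spanner with $O(n|\Pc|^{2/7})$ edges,
\item a pairwise $+6W(\cdot,\cdot)$ spanner with $O(n|\Pc|^{1/4})$ edges, and
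\item an all-pairs $+4W(\cdot,\cdot)$ spanner with $O(n^{7/5}\log n)$ edges.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c|l|c|c|}\hline
Item in~\cite{ABHKS} & Spanner & Size & Implied by\\\hline
1 & deterministic pairwise $+(2+\eps)W(\cdot,\cdot)$ & $O_\eps(n|\Pc|^{1/3})$ & Theorem~\ref{thm:sparse}.1\\\hline
2 & deterministic pairwise $+(6+\eps)W(\cdot,\cdot)$ & $O_\eps(n|\Pc|^{1/4})$ & Theorem~\ref{thm:sparse}.3\\\hline
3 & pairwise $+2W(\cdot,\cdot)$ & $O(n|\Pc|^{1/3})$ & Theorem~\ref{thm:sparse}.1\\\hline
4 & pairwise $+4W(\cdot,\cdot)$ & $O(n|\Pc|^{2/7})$ & Theorem~\ref{thm:sparse}.2\\\hline
5 & all-pairs $+4W(\cdot,\cdot)$ & $\Oish(n^{7/5})$ & Theorem~\ref{thm:sparse}.4\\\hline
\end{tabular}
\caption{The sparse spanners of~\cite{ABHKS}. Here $O_\eps$ hides a polynomial in $1/\eps$.}
\label{tab}
\end{table}

The proof in~\cite{ABHKS} has two separate parts. Items 1 and 2 use a greedy algorithm and count how often a distance can improve, which is the source of $\eps$. Items 3--5 use random sets of vertices, and items 4 and 5 join these by paths that are shortest subject to a limit on new edges. La and Le~\cite{LL}, adapting Woodruff~\cite{Woodruff}, later obtained all-pairs error $+6W(\cdot,\cdot)$ by running the second method at $\log n$ scales, at a polylogarithmic cost in size.

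We sample the demanded paths themselves. Each pair of vertices ranks these paths by the distance they would give it, and an unsampled path seldom outranks all the sampled ones. On the other hand, a path whose endpoints still have large error outranks the sample at many pairs. So few such paths remain. This argument only compares distances. It needs no lower bound on the size of an improvement, no scales, and no constrained shortest paths.

The sampling calculation (Lemma~\ref{lem:select}) comes from voting theory: it is the one used by Jiang, Munagala, and Wang~\cite[Section~2]{JMW}, building on~\cite{CJMW}, to construct stable lotteries. Its use for additive spanners appears to be new. The outline around it is the established one. Light initialization is from~\cite{ABSKS}, shortest path trees at hubs go back to~\cite{ACIM}, and routes through neighbors of a path to~\cite{BKMP,Chechik,Knudsen}. Adding the two ends of each path is from~\cite{Kavitha}, and satisfying half of the pairs at a time is from~\cite{Bodwin}.

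\paragraph{Lightweight Local Additive Spanners.}
The \emph{lightness} of a subgraph of a connected graph is its weight divided by that of a minimum spanning tree. We also reprove~\cite[Theorem~2]{ABHKS}, where the second item below has $4+\eps$ in place of $2+\eps$.

\begin{theorem}\label{thm:light}
Given a connected graph $G$ and $0<\eps\le1$, one can construct in deterministic polynomial time:
\begin{enumerate}
\item an all-pairs $+\eps W(\cdot,\cdot)$ spanner of lightness $O(n/\eps)$, and
\item an all-pairs $+(2+\eps)W(\cdot,\cdot)$ spanner of lightness $O(n^{2/3}/\eps^2)$.
\end{enumerate}
\end{theorem}

Here we keep the greedy completion argument of~\cite{Knudsen,EGN2,ABHKS}. The saving is that the subdivided graph, the special initialization and the two neighborhood lemmas of~\cite{ABHKS} give way to one estimate on balls in a tree. Neither theorem relies on a cited result.

\section{Preliminaries}

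Let $d\ge1$ be an integer. In a \emph{$d$-light initialization}, each vertex selects its $d$ lightest edges, or all its edges if it has fewer. An edge selected by neither endpoint is \emph{missing}. The first lemma is a version of the neighborhood lemma of~\cite{ABSKS}, with a short proof.

\begin{lemma}\label{lem:nbr}
Let $\pi$ be a shortest path with largest edge weight $W$. Let its missing edges be $e_1,\dots,e_m$ in order, where $m\ge1$, and let $\sigma_0,\dots,\sigma_m$ be the subpaths left by deleting them. There are vertices $y_j\in\sigma_j$ and sets $N_j\subseteq V$ such that:
\begin{enumerate}
\item every vertex of $N_j$ is joined to $y_j$ by a selected edge of weight at most $W$;
\item any $r$ consecutive sets $N_j$ together contain at least $dr/3$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
One or two of the edges $e_1,\dots,e_m$ touch $\sigma_j$. Take a lightest of them and let $y_j$ be its endpoint in $\sigma_j$. Since $y_j$ did not select that edge, it selected $d$ others, none heavier. Let $N_j$ be the set of their far ends. This gives 1.

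If $k\ge j+3$ and $N_j$ meets $N_k$, then $\dist_G(y_j,y_k)\le w(e_{j+1})+w(e_k)$. This is impossible, since the subpath of $\pi$ from $y_j$ to $y_k$ contains the three edges $e_{j+1},e_{j+2},e_k$. Taking every third set gives 2. \qed
\end{proof}

Given a subgraph $H_0$, say that a path $\pi$ \emph{beats} a subgraph $H\supseteq H_0$ at the ordered pair $(u,v)$ if
\[
\dist_{H_0\cup\pi}(u,v)<\dist_H(u,v).
\]

\begin{lemma}\label{lem:select}
Let $p>0$, and let $\pi_1,\dots,\pi_r$ be paths with numbers $b_i,c_i>0$, where $\pi_i$ has at most $c_i$ edges outside $H_0$. In deterministic polynomial time one can add at most
\[
\frac{8n^2}{p}\sum_i\frac{c_i}{b_i}
\]
edges to $H_0$ to obtain a graph $H$ for which at most $p/2$ of the paths $\pi_i$ beat $H$ at $b_i$ or more pairs.
\end{lemma}

\begin{proof}
Put each index $i$ in a set $S$ independently with probability $q_i=\min\{1,4n^2/(pb_i)\}$, and let $H=H_0\cup\bigcup_{i\in S}\pi_i$. The expectation of $\sum_{i\in S}c_i$ is at most $C=(4n^2/p)\sum_ic_i/b_i$.

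Write $F_i=H_0\cup\pi_i$. Say that $i$ \emph{wins} $(u,v)$ if $\dist_{F_i}(u,v)<\dist_{F_j}(u,v)$ for all $j\in S$, and let $z_i$ be the number of pairs it wins. If $\pi_i$ beats $H$ at a pair, then $i$ wins that pair.

Fix $(u,v)$ and list the indices by nondecreasing $\dist_{F_i}(u,v)$. An index wins only if nothing before it lies in $S$. Hence
\[
\sum_i q_i\Pr[i\text{ wins }(u,v)]\le\sum_i\Pr[i\text{ is the first member of $S$ in the list}]\le1 .
\]
Summing over the $n^2$ pairs, we find that
\[
\Phi=\frac1C\sum_{i\in S}c_i+\frac1{n^2}\sum_iq_iz_i
\]
has expectation at most $2$.

The event that $i$ wins $(u,v)$ says only that $S$ avoids an explicit set of indices. Conditional expectations of $\Phi$ are therefore computable in polynomial time. Decide the indices with $q_i<1$ one by one, never increasing the conditional expectation, to get an outcome with $\Phi\le2$.

This outcome adds at most $2C$ edges and has $\sum_iq_iz_i\le2n^2$. If $z_i\ge b_i$, then $i\notin S$, so $q_i<1$ and $q_iz_i\ge4n^2/p$. This holds for at most $p/2$ indices. \qed
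\end{proof}

\section{Sparse local additive spanners}

The construction takes a set of $p\ge1$ pairs and an integer $d\ge1$, and has four steps. A pair is discarded once its error is known to be at most $2W(s,t)$. The word ``missing'' always refers to the initialization in Step~1.

\subsection{Pairwise $+2W(\cdot,\cdot)$ spanners}

\begin{description}
\item[Step 1.] Take a $d$-light initialization. Let $m(s,t)$ be the number of missing edges of $\pi(s,t)$, and discard the pairs with $m(s,t)=0$. For each other pair, let $N(s,t)$ be the union of the sets $N_j$ in Lemma~\ref{lem:nbr}.
\item[Step 2.] While some vertex $x$ lies in $N(s,t)$ for at least $p/d$ remaining pairs, add a shortest path tree of $G$ rooted at $x$ and discard those pairs.
\end{description}

Step 2 adds at most $d$ trees, so we have used at most $2nd$ edges. If it discards $(s,t)$, then $x$ is within $W(s,t)$ of $\pi(s,t)$, and the tree contains an $s$--$t$ walk of length
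\[
\dist_G(s,x)+\dist_G(x,t)\le\dist_G(s,t)+2W(s,t).
\]
When the step ends, every vertex lies in fewer than $p/d$ of the remaining sets $N(s,t)$. Since $|N(s,t)|\ge d\,m(s,t)/3$, the remaining pairs satisfy
\begin{equation}\label{eq:sum}
\sum_{(s,t)}m(s,t)\le\frac3d\cdot\frac{np}{d}=\frac{3np}{d^2}.
\end{equation}

\begin{proof}[Theorem~\ref{thm:sparse}.1]
Run Steps 1 and 2 on $\Pc$ with $d=\lceil p^{1/3}\rceil$, and add the paths of all remaining pairs. By~\eqref{eq:sum} there are at most $2nd+3np/d^2\le7np^{1/3}$ edges. \qed
\end{proof}

\subsection{Pairwise $+4W(\cdot,\cdot)$ and $+6W(\cdot,\cdot)$ spanners}

For error $+\beta W(\cdot,\cdot)$ with $\beta\in\{4,6\}$, we continue from Step 2 as follows. Put
\[
\ell=\lfloor nd/p\rfloor,\qquad \alpha=d(\ell+1)/3 .
\]
\begin{description}
\item[Step 3.] Add the first $\ell$ and the last $\ell$ missing edges of each remaining path. Discard the pairs with $m(s,t)\le2\ell$, whose paths are now complete. Call the current graph $H_0$.
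\item[Step 4.] Apply Lemma~\ref{lem:select} to the remaining paths $\pi_i=\pi(s_i,t_i)$, with $c_i=m(s_i,t_i)-2\ell$. Take $b_i=\alpha^2$ if $\beta=4$, and $b_i=\alpha dc_i/3$ if $\beta=6$.
\end{description}
The next lemma explains the choice of $b_i$. It holds for any integer $\ell\ge0$.

\begin{lemma}\label{lem:beat}
Let $\pi=\pi(s,t)$ have $m>2\ell$ missing edges, and write $W=W(s,t)$. Suppose $H_0$ contains the initialization and the first and last $\ell$ missing edges of $\pi$, and let $H\supseteq H_0$.
\begin{enumerate}
\item If $(s,t)$ has error above $4W$ in $H$, then $\pi$ beats $H$ at $\alpha^2$ or more pairs.
\item If the error is above $6W$, then $\pi$ beats $H$ at $\alpha d(m-2\ell)/3$ or more pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
With the sets of Lemma~\ref{lem:nbr}, put
\[
A=\bigcup_{j\le\ell}N_j,\qquad X=\bigcup_{\ell\le j\le m-\ell}N_j,\qquad B=\bigcup_{j\ge m-\ell}N_j .
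\]
Then $|A|,|B|\ge\alpha$ and $|X|\ge d(m-2\ell)/3$. Any $a\in A$, $x\in X$, $b\in B$ attach to $\pi$ in this order, possibly at the same vertex.

In $F=H_0\cup\pi$, walk along $\pi$ and make a round trip to $a$, optionally to $x$, and to $b$. Each trip costs at most $2W$. The walk stays in $H_0$ until it reaches $a$, and again after it leaves $b$. Thus
\begin{align*}
\dist_H(s,a)+\dist_F(a,b)+\dist_H(b,t)&\le\dist_G(s,t)+4W,\\
\dist_H(s,a)+\dist_F(a,x)+\dist_F(x,b)+\dist_H(b,t)&\le\dist_G(s,t)+6W.
\end{align*}
If the error exceeds $4W$, the first line forces $\dist_F(a,b)<\dist_H(a,b)$ for all $(a,b)\in A\times B$.

If it exceeds $6W$, the second line shows that $\pi$ beats $H$ at $(a,x)$ or at $(b,x)$, for every choice of $a,x,b$. So for each $x\in X$ it does so at all of $A\times\{x\}$ or at all of $B\times\{x\}$. This gives at least $\alpha|X|$ pairs. \qed
\end{proof}

\begin{lemma}\label{lem:half}
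Steps 1--4 leave at most $p/2$ of the pairs with error above $\beta W(s,t)$. They use $O(nd)$ edges if $\beta=4$ and $d\ge\min\{p^{2/7},n^{2/5}\}$, or if $\beta=6$ and $d\ge p^{1/4}$.
\end{lemma}

\begin{proof}
The first claim is immediate from Lemmas~\ref{lem:select} and~\ref{lem:beat}. Steps 1--3 use at most $2nd+2\ell p\le4nd$ edges. Note that $\alpha\ge nd^2/(3p)$ and $\alpha\ge d/3$. For $\beta=4$, by~\eqref{eq:sum}, Step 4 adds at most
\[
\frac{8n^2}{p}\cdot\frac{3np}{d^2\alpha^2}\le216\min\Big\{\frac{np^2}{d^6},\frac{n^3}{d^4}\Big\}\le216\,nd
\]
edges. For $\beta=6$ it adds at most
\[
\frac{8n^2}{p}\cdot\frac{3p}{\alpha d}\le\frac{72\,np}{d^3}\le72\,nd. \qquad\qed
\]
\end{proof}

\begin{proof}[Theorem~\ref{thm:sparse}.2 and~\ref{thm:sparse}.3]
Let $\gamma=2/7$ if $\beta=4$, and $\gamma=1/4$ if $\beta=6$. Run the construction afresh on the $p$ pairs whose error is still too large, with $d=\lceil p^\gamma\rceil$. Repeat until none are left, and output the union of the results. By Lemma~\ref{lem:half}, $p$ at least halves in each round, so the number of edges is
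\[
\sum_{j\ge0}O\big(n(|\Pc|/2^j)^\gamma\big)=O(n|\Pc|^\gamma).\qquad\qed
\]
\end{proof}

\subsection{All-pairs $+cW(\cdot,\cdot)$ spanners}

\begin{proof}[Theorem~\ref{thm:sparse}.4]
Run the same rounds on $V\times V$ with $\beta=4$, keeping $d=\lceil n^{2/5}\rceil$ throughout. There are $O(\log n)$ rounds, each using $O(n^{7/5})$ edges. \qed
\end{proof}

\begin{remark}
The following by-product is not needed for our theorems. Suppose $M$ voters each have a weak order on the subsets of a finite set of candidates, in which supersets are weakly preferred, and the candidates have positive costs. By~\cite[Theorem~1]{JMW}, for every $K>0$ there is a subset $S$ of cost at most $K$ such that fewer than $32MK'/K$ voters strictly prefer any given subset of cost $K'>0$ to $S$.

Let $H_0$ be the $d$-light initialization with $d=\lceil n^{1/3}\rceil$. The candidates are the paths $\pi(s,t)$ with $m(s,t)\ge1$, at cost $m(s,t)$. The voters are the $n^2$ ordered pairs, and each ranks a set of paths by its own distance once they are added to $H_0$. With $K=288n^2/d^2$, each $\pi(s,t)$ beats the resulting graph at fewer than $d^2m(s,t)/9$ pairs. By Lemma~\ref{lem:beat} with $\ell=0$, that graph is an all-pairs $+6W(\cdot,\cdot)$ spanner, and it has $O(n^{4/3})$ edges. The existence of such a spanner, even with global error, was asked in~\cite{ABSKS} and was known up to $\eps$~\cite{EGN2} or up to logarithmic factors~\cite{LL}.
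\end{remark}

\section{Lightweight local additive spanners}

Let $\delta=\eps/8$. Let $T$ be a minimum spanning tree, and scale the weights so that $w(T)=n$. Give each vertex $v$ the \emph{mass}
\[
\mu(v)=1+\sum_{e\in T:\ v\in e}w(e),
\]
so that $\mu(V)=3n$.

\subsection{Masses of neighborhoods of shortest paths}

When a pair $s\ne t$ is under discussion, write $W=W(s,t)$ and $B(v)=\{x:\dist_T(v,x)\le\delta W\}$. The next lemma is the usual packing of balls in a spanning tree; compare the bound on nets in~\cite[Section~2]{GNS}.

\begin{lemma}\label{lem:mass}
Each $B(v)$ has mass at least $\max\{1,\delta W\}$. The union of the balls $B(y)$ with $y\in\pi(s,t)$ has mass at least $\delta\dist_G(s,t)/2$.
\end{lemma}

\begin{proof}
Clearly $\mu(B(v))\ge\mu(v)\ge1$. If $B(v)=V$, its mass is $3n\ge\dist_T(s,t)\ge W$. Otherwise follow a path of $T$ from $v$ until it first leaves $B(v)$. Its length exceeds $\delta W$, and each of its edges contributes its weight to the mass of $B(v)$.

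Next walk along $\pi(s,t)$. Mark $s$, and then mark a vertex whenever it lies more than $2\delta W$ beyond the last mark. If there are $r$ marks, then $\dist_G(s,t)\le r(1+2\delta)W\le2rW$. The balls around the marks are disjoint because $\pi(s,t)$ is a shortest path. Their total mass is at least $r\delta W\ge\delta\dist_G(s,t)/2$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:light}}

Fix a subgraph $H_0\supseteq T$ and a number $\rho\ge\delta$. The \emph{completion} of $H_0$ scans the pairs by nondecreasing $W(s,t)$, and adds $\pi(s,t)$ whenever the current error exceeds $(2\rho+6\delta)W(s,t)$. Its output is an all-pairs $+(2\rho+6\delta)W(\cdot,\cdot)$ spanner.

Let $\cost(s,t)$ be the weight of the edges of $\pi(s,t)$ outside $H_0$. Let $X(s,t)$ be the set of vertices within distance $\rho W(s,t)$ of $\pi(s,t)$ in $H_0$. It contains the union in Lemma~\ref{lem:mass}, so
\begin{equation}\label{eq:X}
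\mu(X(s,t))\ge\delta\cost(s,t)/2 .
\end{equation}

\begin{lemma}\label{lem:complete}
Suppose that $\lambda>0$ and $\max\{1,\delta W(s,t)\}\,\mu(X(s,t))\ge\lambda\cost(s,t)$ for all $s\ne t$. Then the completion adds weight at most $9n^2(3+2\rho/\delta)/\lambda$.
\end{lemma}

\begin{proof}
Suppose that adding $\pi(s,t)$ turns $H$ into $H'$. Let $a\in B(s)$ and $b\in B(t)$, and let $x\in X(s,t)$ be within $\rho W$ of $y\in\pi(s,t)$ in $H_0$. Then
\begin{equation}\label{eq:after}
\begin{aligned}
\dist_{H'}(a,x)&\le\dist_G(s,y)+(\delta+\rho)W,\\
\dist_{H'}(b,x)&\le\dist_G(y,t)+(\delta+\rho)W.
\end{aligned}
\end{equation}
\emph{Charge} each such pair $(a,x)$ or $(b,x)$ whose distance drops by more than $\delta W$ in this step. If neither $(a,x)$ nor $(b,x)$ were charged, the route $s,a,x,b,t$ would have error at most $(2\rho+6\delta)W$ in $H$, and the path would not have been added. So for each $x$, all of $B(s)\times\{x\}$ or all of $B(t)\times\{x\}$ is charged. Give the ordered pair $(u,v)$ mass $\mu(u)\mu(v)$. By Lemma~\ref{lem:mass} and the hypothesis, the charged pairs have mass at least $\lambda\cost(s,t)$.

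By~\eqref{eq:after} and the triangle inequality, a charged pair has error at most $2(\delta+\rho)W$ in $H'$. Each later charge lowers this error by more than $\delta W$, because of the scanning order. Hence no pair is charged more than $3+2\rho/\delta$ times. All ordered pairs together have mass $9n^2$, and the bound follows. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:light}.1]
Take $H_0=T$ and $\rho=\delta$, so that $2\rho+6\delta=\eps$. By~\eqref{eq:X}, Lemma~\ref{lem:complete} applies with $\lambda=\delta/2$. The spanner weighs $O(n^2/\eps)$, and $T$ weighs $n$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:light}.2]
Let $k=\lceil n^{1/3}/\delta\rceil$, and let $G_k$ consist of the edges of weight at most $k$. Let $H_0$ be the union of $T$ and a $k$-light initialization of $G_k$, so $w(H_0)\le n+nk^2$. Take $\rho=1$, so that $2\rho+6\delta\le2+\eps$.

We check the hypothesis of Lemma~\ref{lem:complete} with $\lambda=\delta^2k/2$. If $W>k$, it follows from~\eqref{eq:X}. If $W\le k$, then $\pi(s,t)$ is a shortest path of $G_k$, with $m$ missing edges, say. Then $\cost(s,t)\le mW$, and Lemma~\ref{lem:nbr} gives $\mu(X(s,t))\ge|X(s,t)|\ge km/3$. Hence
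\[
\delta W\mu(X(s,t))\ge\delta k\cost(s,t)/3\ge\lambda\cost(s,t).
\]
The spanner therefore weighs $O\big(nk^2+n^2/(\delta^3k)\big)=O(n^{5/3}/\eps^2)$. Divide by $w(T)=n$. \qed
\end{proof}

\section{Conclusion}

The sparse spanners of~\cite{ABHKS} come from a single construction, in which errors $+4W(\cdot,\cdot)$ and $+6W(\cdot,\cdot)$ differ only in whether a route visits two or three neighbors of a shortest path. In the all-pairs $+4W(\cdot,\cdot)$ spanner, the factor $\log n$ is just the number of rounds, and we do not know how to remove it. We also do not know whether the exponent $2/3$ in Theorem~\ref{thm:light} is optimal.

\end{document}
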